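\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sy}{\mathsf y}
\newcommand{\su}{\mathsf u}
\DeclareMathOperator{\tr}{tr}

\title{Short-time parametrix for the Fokker--Planck semigroup\\ up to the critical growth of the potential}
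\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphonse, Bouclet and L\'eautaud obtained a short-time parametrix for the Fokker--Planck semigroup when the derivatives of order at least two of the potential $V$ are bounded. We construct one for every $C^2$ potential whose Hessian is negligible with respect to $|\nabla V|^{4/3}$, up to an additive constant. This covers superquadratic, exponential and Lennard-Jones potentials. Under corresponding bounds on the higher derivatives, the amplitudes are polynomial and the remainder is smoothing. The exponent $4/3$ is optimal in every dimension: at the critical growth there need not be any parametrix with a quadratic phase and polynomial amplitudes. For polynomial potentials, our condition is necessary and sufficient for the validity of our leading term, and we determine the exact order of the error.
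\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context}

After the mass, the temperature and the friction have been normalized by a linear change of variables, the kinetic Fokker--Planck operator with potential $V$ reads
\[
 \cP=v\cdot\partial_x-\nabla V(x)\cdot\partial_v-\Delta_v+\frac{|v|^2}{4}-\frac n2,\qquad x,v\in\R^n .
\]
The main result of Alphonse, Bouclet and L\'eautaud \cite[Theorem 1.4]{ABL} describes $e^{-t\cP}$ on $L^p$, $1<p<\infty$, to any order as $t\to0^+$. Their parametrix is a Fourier integral operator whose complex phase is quadratic, and whose amplitudes are polynomial, in the momentum variables. They assume that
\begin{equation}\label{e:ABL}
 V\in C^\infty(\R^n;\R),\qquad \partial^\alpha V\in L^\infty(\R^n)\quad\text{for }|\alpha|\ge2 .
\end{equation}
This excludes the quartic double well and the singular potentials of molecular dynamics. Hypoelliptic estimates, on the other hand, are known for much faster growth, by work of H\'erau and Nier \cite{HerN}, Helffer and Nier \cite{HelN} and Li \cite{Li}. The condition in \cite{Li} is $|\nabla^2V|\le C\langle\nabla V\rangle^{s}$ for some $s<4/3$.

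In this article we determine the growth up to which the parametrix persists. We obtain:
\begin{itemize}
\item a parametrix to all orders below the exponent $4/3$, in all $L^p\to L^r$ norms with $1\le p\le r\le\infty$;
\item smoothing and localization estimates and trace asymptotics in that range;
\item counterexamples at the exponent $4/3$, which apply to every quadratic phase;
\item a characterization of the polynomials for which our parametrix is valid.
\end{itemize}

\subsection{The parametrix}

Throughout, $\Omega\subset\R^n$ is a nonempty open set and
\begin{equation}\label{e:standing}
 V\in C^2(\Omega;\R),\qquad |\nabla V(x)|\to\infty\ \text{ as $x$ tends to any point of }\partial\Omega .
\end{equation}
The second condition is void when $\Omega=\R^n$. Functions on $M=\Omega\times\R^n$ are extended by zero. The semigroup $e^{-t\cP}$ is given by the Feynman--Kac formula, see Appendix~\ref{s:app}. When $V\in C^\infty(\R^n)$, it is the usual semigroup generated on $L^2$ by the closure of $-\cP|_{C_c^\infty}$. For $1\le p\le r\le\infty$, we write $\|\cdot\|_{p\to r}$ for the operator norm from $L^p(M)$ to $L^r(M)$, and we set $\nu=2n(\frac1p-\frac1r)$.

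Let $(x_s,v_s)$ solve $\dot x_s=-v_s$, $\dot v_s=\nabla V(x_s)$ with initial value $(x,v)$. Our phase is
\begin{equation}\label{e:phase}
 \psi(t,x,v,\xi,\eta)=x_t\cdot\xi+v_t\cdot\eta+i\int_0^t\Big(|\eta-s\xi|^2+\frac{|v_s|^2}4\Big)ds .
\end{equation}
We agree that $e^{i\psi}=0$ if the trajectory does not exist up to time $t$. To an amplitude $A$ we associate
\[
 \cE_A(t)f(x,v)=(2\pi)^{-2n}\iint e^{i\psi}A(t,x,v,\xi,\eta)\widehat f(\xi,\eta)\,d\xi d\eta .
\]
The parameter of the expansion is the nondecreasing function
\[
 \eps(t)=t+\sup_{x\in\Omega}\frac{t^2|\nabla^2V(x)|}{\langle t^{3/2}\nabla V(x)\rangle^{4/3}}\in(0,\infty],
\]
where matrices carry the operator norm. It tends to $0$ with $t$ if and only if
\begin{equation}\label{e:small-o}
 \forall\delta>0,\ \exists C_\delta>0,\qquad |\nabla^2V|\le\delta|\nabla V|^{4/3}+C_\delta\quad\text{on }\Omega .
\end{equation}

\begin{theo}[Parametrix for $C^2$ potentials]\label{t:main}
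There exist $\eps_0,c,C>0$, depending only on $n$, with the following property. Let $V$ satisfy \eqref{e:standing} and let $\eps(t)\le\eps\le\eps_0$. Let $A_0=1$, and let $A_j$, $j\ge1$, be the explicit amplitudes defined in Section~\ref{s:amplitude}. Then, for all $N\ge0$ and $1\le p\le r\le\infty$,
\begin{equation}\label{e:main}
 \Big\|e^{-t\cP}-\sum_{j<N}\cE_{A_j}(t)\Big\|_{p\to r}\le C^{N+1}(N!)^{2/3}\,\eps^N\,t^{-\nu}.
\end{equation}
Moreover, the full series converges in norm and
\begin{equation}\label{e:main-exp}
 \Big\|e^{-t\cP}-\sum_{j\ge0}\cE_{A_j}(t)\Big\|_{p\to r}\le C\exp\big(-c\,\eps^{-3/2}\big)\,t^{-\nu}.
\end{equation}
\end{theo}

To obtain polynomial amplitudes, we consider for $0\le\theta\le1$ the condition
\begin{equation}\tag{$H_\theta$}
 V\in C^\infty(\Omega),\qquad |\partial^\alpha V|\le C_\alpha\langle\nabla V\rangle^{\theta(|\alpha|-\frac23)}\quad\text{for }|\alpha|\ge2 .
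\end{equation}
Condition $(H_0)$ is \eqref{e:ABL}, and for $|\alpha|=2$ the exponent is $4\theta/3$. We also use the weight
\[
 \rho_t(x,v)=\big(1+t|v|^2+t^3|\nabla V(x)|^2\big)^{1/2}.
\]

\begin{theo}[Parametrix with polynomial amplitudes]\label{t:poly}
Assume \eqref{e:standing} and $(H_\theta)$ with $\theta<1$. There exist $t_0>0$ and amplitudes
\[
 \tilde A_j=\sum_{|\gamma|\le2j}a_{j,\gamma}(t,x,v)\,\big(t^{3/2}\xi,t^{1/2}\eta\big)^\gamma,\qquad j\ge0,\quad 0<t\le t_0,
\]
whose coefficients are smooth in $(x,v)$ and satisfy
\begin{equation}\label{e:symbol}
 \big|(t^{1/2}\partial_x)^\alpha(t^{-1/2}\partial_v)^\beta a_{j,\gamma}\big|\le C_{j,\alpha,\beta}\,t^j\big(t^{-\theta}\rho_t^{4/3}\big)^{j+|\alpha|+|\beta|},
\end{equation}
such that, for all $N\ge0$ and $1\le p\le r\le\infty$,
\begin{equation}\label{e:RN}
 e^{-t\cP}=\sum_{j<N}\cE_{\tilde A_j}(t)+\cR_N(t),\qquad \|\cR_N(t)\|_{p\to r}\le C_N\,t^{N(1-\theta)-\nu}.
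\end{equation}
The amplitude $\tilde A_0$ is a cutoff, equal to $1$ where $\rho_t\le ct^{-3(1-\theta)/4}$.
\end{theo}

\begin{ex}\label{ex:potentials}
(1) If $|\partial^\alpha V|\le C_\alpha\langle\nabla V\rangle$ for $|\alpha|\ge2$, then $(H_{3/4})$ holds. This covers $e^{\langle x\rangle}$, and all polynomials whose top-degree part has no critical point outside the origin, whatever their degree and sign.

(2) The potentials $\pm|x|^{-a}$ on $\R^n\setminus\{0\}$, $a\ge2$, satisfy $(H_\theta)$ with $\theta=\frac{3(a+2)}{4(a+1)}$. This is less than $1$ when $a>2$.

(3) Consider the many-body Lennard-Jones potential $V=\sum_{i<j}\phi(|x_i-x_j|)$, with $\phi(r)=r^{-12}-r^{-6}$. Let $(a,b)$ be a closest pair, $r=\min(1,|x_a-x_b|)$ and $e=(x_a-x_b)/|x_a-x_b|$. Sum $e\cdot\nabla_{x_i}V$ over the indices $i$ such that $x_i\cdot e\ge x_a\cdot e$. The internal forces cancel and $\phi'$ is bounded above, so the sum is at most $\phi'(|x_a-x_b|)+C$. Hence $\langle\nabla V\rangle\ge cr^{-13}$; bounds of this type go back to \cite{HM}. Since $|\partial^\alpha V|\le C_\alpha r^{-12-|\alpha|}$, condition $(H_{21/26})$ holds.
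\end{ex}

\begin{rema}
The phase of \cite{ABL} is obtained from \eqref{e:phase} by freezing the force at the initial point. This is too coarse already for $V=|x|^4/4$. At $(x,v)=(t^{-1/2}e_1,0)$, where $\rho_t$ is bounded, one has $v_t-t\nabla V(x)\sim-\frac12t^{1/2}e_1$, which is as large as the width of the Gaussian kernel.
\end{rema}

\begin{rema}
The scales and the Fourier integral formulation come from \cite{ABL}; see also Smith \cite{Sm}. The series defining the $A_j$ is a Levi series around the deterministic flow. Such series give Gaussian bounds for kinetic equations with bounded drift \cite{LRR}, or with drift of at most linear growth \cite{DM,CMPZ}, possibly perturbed in a Kato class \cite{RZ}. For local expansions by Duhamel iteration around a homogeneous model, see \cite{BB,CHT}.

What lets us go beyond linear growth of the force is a pathwise estimate, Lemma~\ref{l:damping}. It shows that the term $|v|^2/4$ damps a trajectory before the Hessian has had time to distort the flow. The stochastic flow preserves volume, so this estimate is effective in all $L^p$ spaces at once.
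\end{rema}

\subsection{Smoothing, localization and asymptotics of the trace}

The next two results extend the smoothing estimates and the trace asymptotics of \cite[Theorems 1.11 and 6.8]{ABL}. Note that $\cR_0(t)=e^{-t\cP}$.

\begin{theo}[Smoothing and localization estimates]\label{t:smooth}
Under the assumptions of Theorem~\ref{t:poly}, for all $N,k\ge0$, all multiindices $\alpha,\beta$ and all $1\le p\le r\le\infty$, there is $C>0$ such that
\[
 \big\|\rho_t^k(t^{3/2}\partial_x)^\alpha(t^{1/2}\partial_v)^\beta\cR_N(t)\big\|_{p\to r}\le C\,t^{N(1-\theta)-\nu},\qquad 0<t\le t_0 .
\]
\end{theo}

\begin{coro}[Asymptotics of the trace]\label{c:trace}
Assume in addition that $\langle\nabla V\rangle^{-k}\in L^1(\Omega)$ for some $k>0$. Then $e^{-t\cP}$ is of trace class on $L^2(M)$ and, as $t\to0^+$,
\[
 \tr e^{-t\cP}=\big(1+O(t^{1-\theta}\log^2t)\big)\,(4\pi t^3)^{-n/2}\int_\Omega e^{-t|\nabla V(x)|^2/4}\,dx .
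\]
\end{coro}

\subsection{Optimality of the growth condition}

The leading term $\cE_1(t)$, with amplitude $1$, is defined for every potential.

\begin{theo}[Polynomial potentials]\label{t:iff}
Let $V$ be a real polynomial on $\R^n$ and let $1\le p\le\infty$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\|e^{-t\cP}-\cE_1(t)\|_{p\to p}\to0$ as $t\to0^+$;
\item[(ii)] $V$ satisfies \eqref{e:small-o};
\item[(iii)] $V$ satisfies $(H_\theta)$ for some $\theta<1$.
\end{enumerate}
When they hold, there are $c,C>0$ such that $c\,\eps(t)\le\|e^{-t\cP}-\cE_1(t)\|_{p\to p}\le C\eps(t)$ for small $t$.
\end{theo}

We will also see that (i) fails for $V=\pm|x|^{-2}$. One might hope to reach the exponent $4/3$ with a better phase. Our last theorem rules this out.

Call \emph{Gaussian of degree $d$} a function $Pe^Q$, where $P$ and $Q$ are complex polynomials with $\deg P\le d$ and $\deg Q\le2$. Let $\cG_d$ be the set of operators whose kernel is, for each $(x,v)$, a Gaussian of degree $d$ in the integration variables. This set contains every Fourier integral operator whose phase has degree two in $(\xi,\eta)$, with positive definite imaginary Hessian, and whose amplitude has degree at most $d$ in $(\xi,\eta)$. Only measurability in $(x,v)$ is required. Put
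\[
 \Delta_{d,p}(t)=\inf_{K\in\cG_d}\|e^{-t\cP}-K\|_{p\to p}.
\]
By Theorem~\ref{t:poly}, if $(H_\theta)$ holds with $\theta<1$, then $\Delta_{d,p}(t)$ is bounded by any given power of $t$ when $d$ is large enough. We fix once and for all $\chi\in C_c^\infty((-2,2);[0,1])$, equal to $1$ on $[-1,1]$.

\begin{theo}[Nonexistence of a parametrix]\label{t:no}
Let $d\ge0$ and $1\le p\le\infty$.
\begin{enumerate}
\item Let $\Phi\in C^\infty(\R;\R)$ be periodic and nowhere analytic. The potential
\begin{equation}\label{e:critical}
 V(x)=\frac{|x|^2}2+\sum_{j\ge1}4^{-j}\chi(x_1-8^j)\,\Phi(8^jx_n)
\end{equation}
satisfies $(H_1)$. If $n\ge2$, then $\Delta_{d,p}(t)$ does not tend to $0$ as $t\to0^+$. If $n=1$, it is not $o(t)$.
\item If $n\ge2$ and $V(x)=x_1^4x_n^2/2$, then $\liminf_{t\to0^+}\Delta_{d,p}(t)>0$.
\end{enumerate}
\end{theo}

\begin{rema}
Thus the range $\theta<1$ in Theorem~\ref{t:poly} is optimal in every dimension, and that theorem cannot be extended to all polynomials. We do not claim that \eqref{e:small-o} is necessary for each individual non-polynomial potential.
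\end{rema}

\noindent\textit{Outline of the article.} Section~\ref{s:param} contains the proofs of Theorems~\ref{t:main} and~\ref{t:poly}. Theorem~\ref{t:smooth} and Corollary~\ref{c:trace} are deduced in Section~\ref{s:smooth}. Theorems~\ref{t:iff} and~\ref{t:no} are proved in Section~\ref{s:opt}. Appendix~\ref{s:app} gathers the basic properties of the semigroup.

\section{Parametrix of the semigroup}\label{s:param}

We fix $t$ and $\eps$ with $\eps(t)\le\eps\le1$. In particular, $t\le\eps$. Until the end of Section~\ref{s:remainder}, the constants $c,C$ depend only on $n$.

\subsection{Rescaling}

We measure time in units of $t$ and use the variables $z=(q,w)=(t^{-1/2}x,t^{1/2}v)$. This change of variables preserves Lebesgue measure, and we keep the names of all sets and operators. Put
\[
 F(q)=t^{3/2}\nabla V(t^{1/2}q),\qquad \rho(z)=\rho_t=\big(|w|^2+\langle F(q)\rangle^2\big)^{1/2},\qquad \mu(z)=\eps\rho(z)^{4/3}.
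\]
By the definition of $\eps(t)$, we have $|\nabla F|\le\eps\langle F\rangle^{4/3}$. For a continuous path $\beta$ with $\beta_0=0$, let $Z_s=(Q_s,W_s)$ be the maximal solution of
\begin{equation}\label{e:ode}
 Q_s=q-\int_0^sW_\sigma\,d\sigma,\qquad W_s=w+\int_0^sF(Q_\sigma)\,d\sigma+\beta_s .
\end{equation}
For $\beta=0$ we denote it by $z_s=(q_s,w_s)$, and we set $S(z)=\frac14\int_0^1|w_s|^2ds$. With $B$ a standard Brownian motion, formula \eqref{e:FK0} becomes
\begin{equation}\label{e:FK}
 e^{-t\cP}f(z)=e^{nt/2}\,\E\Big[e^{-\frac14\int_0^1|W_s|^2ds}f(Z_1)\Big],\qquad\beta=\sqrt2\,tB .
\end{equation}
Solutions which do not exist up to time $1$ contribute zero. For each path, $z\mapsto Z_s$ is injective and preserves measure. Minkowski's inequality therefore gives the following property, which also holds on shorter time intervals.
\begin{enumerate}
\item[(M)] If one inserts in \eqref{e:FK} a factor bounded by a random variable $\Psi$ which does not depend on $z$, the resulting operator has norm at most $e^{nt/2}\E\Psi$ on every $L^p$.
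\end{enumerate}

Write $Y=(y,u)\in\R^{2n}$. The diffusion $d\sy=-\su\,ds$, $d\su=\sqrt{2\kappa}\,dB$ has Kolmogorov's transition density
\[
 \Gamma^\kappa_s(Y_0,Y)=\Big(\frac{\sqrt3}{2\pi\kappa s^2}\Big)^ne^{-d_s(Y_0,Y)^2/\kappa},\qquad
 d_s^2=\frac{|u-u_0|^2}{4s}+\frac3{s^3}\Big|y-y_0+\frac s2(u+u_0)\Big|^2 .
\]
We write $\Gamma_s$ both for $\Gamma^1_s$ and for the operator with this kernel. We set $k_0=\Gamma_1(0,\cdot)$ and $G=\Gamma^3_1(0,\cdot)$. With $\zeta=(t^{3/2}\xi,t^{1/2}\eta)$, one has $\int e^{i\zeta\cdot Y}k_0(Y)\,dY=\exp(-\int_0^t|\eta-s\xi|^2ds)$. We say that $A$ has \emph{profile} $k$ if
\begin{equation}\label{e:profile}
 A=\frac{\int e^{i\zeta\cdot Y}k(z,Y)\,dY}{\int e^{i\zeta\cdot Y}k_0(Y)\,dY},
 \qquad\text{so that}\qquad
 \cE_A(t)f(z)=e^{-S(z)}\int k(z,Y)f(z_1+tY)\,dY .
\end{equation}
The second formula defines $\cE_A(t)$ on $L^p$. The amplitude is a polynomial of degree at most $d$ in $\zeta$ if and only if $k/k_0$ is a polynomial of degree at most $d$ in $Y$. Since $z\mapsto z_1$ is injective and preserves measure, Young's inequality gives
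\begin{equation}\label{e:young}
 |k(z,Y)|\le m(z)G(Y)\quad\Longrightarrow\quad\|\cE_A(t)\|_{p\to r}\le Ct^{-\nu}\sup_z e^{-S(z)}m(z).
\end{equation}

\subsection{The phase}

\begin{lemm}\label{l:slow}
If $\langle F(q)\rangle\le\lambda$, then the closed ball with center $q$ and radius $\eps^{-1}\lambda^{-1/3}$ is contained in $\Omega$. On this ball, $\langle F\rangle\le4\lambda$ and $|\nabla F|\le6\eps\lambda^{4/3}$.
\end{lemm}

\begin{proof}
Extended by zero outside $\Omega$, the function $\langle F\rangle^{-1/3}$ is continuous by \eqref{e:standing}. Its gradient in $\Omega$ is bounded by $\eps/3$, so it is $\eps/3$-Lipschitz on $\R^n$. On the ball it is therefore at least $\frac23\lambda^{-1/3}$. It remains to note that $(3/2)^3\le4$ and $(3/2)^4\le6$.
\end{proof}

Let $0<\delta\le1/400$. This constant will be fixed in Section~\ref{s:amplitude}, in terms of $n$ only.

\begin{lemm}\label{l:damping}
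\begin{enumerate}
\item If $\mu(z)\le2\delta$, then $z_s$ exists on $[0,1]$ and $|w_s|\le5\rho$. The closed balls of radius $6$ around the points $q_s$ lie in $\Omega$, and on them $\langle F\rangle\le4\rho$ and $|\nabla F|\le6\mu$.
\item Let $z\in M$ be arbitrary. If $\|\beta\|_{L^2(0,1/2)}\le1$ and $Z_s$ exists on $[0,1/2]$, then
\[
 \exp\Big(-\frac14\int_0^{1/2}|W_s|^2ds\Big)\le C\exp\big(-c\min(\rho(z)^2,\eps^{-3/2})\big).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
For $0<\tau\le1$, put $D=D(\tau)=(\tau|w|^2+\tau^3\langle F(q)\rangle^2)^{1/2}$. Suppose that
\[
 D\ge1,\qquad\eps D^{4/3}\le2\delta,\qquad\|\beta\|_{L^2(0,\tau)}\le1 .
\]
Apply Lemma~\ref{l:slow} with $\lambda=\tau^{-3/2}D$. The radius of the ball is at least $10\tau^{1/2}D$. As long as $s\le\tau$ and $Q_s$ has stayed in the ball,
\[
 |Q_s-q|\le\tau|w|+2\lambda\tau^2+\tau^{1/2}\le4\tau^{1/2}D .
\]
Hence the solution exists, and satisfies this bound, on all of $[0,\tau]$. Taking $\tau=1$ and $\beta=0$, so that $D=\rho$, proves the first assertion.

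In general, we deduce that for $s\le\tau$
\[
 |W_s-w-sF(q)-\beta_s|\le\tau\cdot6\eps\lambda^{4/3}\cdot4\tau^{1/2}D\le48\delta\,\tau^{-1/2}D .
\]
On the other hand,
\[
 \int_0^\tau|w+sF(q)|^2ds\ge\frac{\tau|w|^2+\tau^3|F(q)|^2}{16}\ge\frac{(D-1)^2}{16}.
\]
It follows that $\|W\|_{L^2(0,\tau)}\ge D/8-2$.

The function $D$ increases continuously from $0$, and $D(1/2)\ge\rho/3$. Choose $\tau\le1/2$ such that $D(\tau)=\min(\rho/3,(\delta/\eps)^{3/4})$. If this number is less than $1$, the second assertion is trivial. Otherwise it follows from the lower bound just proved.
\end{proof}

In particular, taking $\beta=0$,
\begin{equation}\label{e:S}
 e^{-S}\le Ce^{-c\rho^2}\ \text{ where }\mu\le2\delta,\qquad e^{-S}\le Ce^{-c\eps^{-3/2}}\ \text{ where }\mu\ge\delta .
\end{equation}

\subsection{The amplitude}\label{s:amplitude}

Consider operators $\cD^i_s=b^i(s,Y)\cdot\partial_u-\omega^i(s,Y)$ with continuous coefficients on $[0,1]\times\R^{2n}$. Define
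\[
 \Lambda(\cD^1,\dots,\cD^j)(Y)=\int_{0<s_1<\dots<s_j<1}\int\Gamma_{s_1}(0,Y_1)\prod_{i=1}^j\big(\cD^i_{s_i}\Gamma_{s_{i+1}-s_i}\big)(Y_i,Y_{i+1})\,dY_1\cdots dY_j\,ds .
\]
Here $s_{j+1}=1$, $Y_{j+1}=Y$, and $\cD^i$ acts on the variable $Y_i$. We write $\Lambda_j(\cD)$ when the $j$ entries all equal $\cD=b\cdot\partial_u-\omega$, and we set $\Lambda_0(\cD)=k_0$.

\begin{lemm}\label{l:levi}
There is $C_1=C_1(n)$ such that the following statements hold.
\begin{enumerate}
\item If $|b|\le m\langle Y\rangle$ and $|\omega|\le m\langle Y\rangle^2$, then $|\Lambda_j(\cD)|\le3^n(C_1m)^jG$.
\item If $|b^i|+|\omega^i|\le m_i\langle Y\rangle^l$, then $|\Lambda(\cD^1,\dots,\cD^j)|\le C_{j,l}\,m_1\cdots m_j\,G$.
\item In the first case, assume also that $C_1m\le1/2$, that $b$ and $\omega$ are real, and that $b$ is bounded and uniformly Lipschitz in $Y$. Let $\sY=(\sy,\su)$ solve
\begin{equation}\label{e:sde}
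 d\sy=-\su\,ds,\qquad d\su=b(s,\sY)\,ds+\sqrt2\,dB,\qquad\sY_0=0 .
\end{equation}
Then the measure $f\mapsto\E[e^{-\int_0^1\omega(s,\sY_s)ds}f(\sY_1)]$ has density $\sum_{j\ge0}\Lambda_j(\cD)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $j\ge1$ and $\kappa_i=2+i/j$. For $s\le1$ we have $|Y|\le Cd_s(0,Y)$ and $|\partial_{u_0}d_s^2|\le Cs^{-1/2}d_s$. Since $\kappa_{i-1}^{-1}-\kappa_i^{-1}\ge1/(9j)$, it follows that
\[
 \langle Y\rangle^l\,\Gamma_s^{\kappa_{i-1}}(0,Y)\le C_l\,j^{l/2}\,\Gamma_s^{\kappa_i}(0,Y),\qquad
 \Gamma_s\le3^n\Gamma_s^{\kappa_i},\qquad|\partial_{u_0}\Gamma_s|\le Cs^{-1/2}\Gamma_s^{\kappa_i}.
\]
We integrate successively in $Y_1,\dots,Y_j$. At step $i$ we use these inequalities and the Chapman--Kolmogorov identity for $\Gamma^{\kappa_i}$. This gives the second assertion. In the first case, with $\tau_i=s_{i+1}-s_i$, it gives
\[
 |\Lambda_j(\cD)|\le3^n(Cm)^jG\int_{\tau_i>0,\ \sum\tau_i<1}\ \prod_{i=1}^j\big(j^{1/2}\tau_i^{-1/2}+j\big)\,d\tau .
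\]
Inserting the factor $e^{j(1-\sum\tau_i)}\ge1$ and integrating over $(0,\infty)^j$, we bound the last integral by $e^j(\sqrt\pi+1)^j$. This proves the first assertion.

For the third, suppose first that $\omega$ is bounded, and put $\pi_s(f)=\E[e^{-\int_0^s\omega}f(\sY_s)]$. For bounded continuous $f$, It\^o's formula applied to $e^{-\int_0^\sigma\omega}(\Gamma_{s-\sigma}f)(\sY_\sigma)$ yields
\[
 \pi_s(f)=\Gamma_sf(0)+\int_0^s\pi_\sigma(\cD_\sigma\Gamma_{s-\sigma}f)\,d\sigma .
\]
We have $\|\cD_\sigma\Gamma_\tau f\|_\infty\le K\tau^{-1/2}\|f\|_\infty$ for some $K$. After $j$ iterations, the remainder is therefore at most a constant times $(CK)^j(j!)^{-1/2}$, and the claim follows.

For general $\omega$, we first apply this result to the potentials $-\min(R,m\langle Y\rangle^2)$ and let $R\to\infty$. By the first assertion and monotone convergence, $\E\exp(m\int_0^1\langle\sY_s\rangle^2ds)<\infty$. We may then truncate $\omega$ and use dominated convergence on both sides.
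\end{proof}

Now let $\mu(z)\le2\delta$, and take
\begin{equation}\label{e:b}
 b(s,Y)=\chi\Big(\frac{t|y|}2\Big)\frac{F(q_s+ty)-F(q_s)}t,\qquad
 \omega(s,Y)=\frac t2\,w_s\cdot u+\frac{t^2}4|u|^2-\frac{nt}2 .
\end{equation}
By Lemma~\ref{l:damping}, the function $b$ is well defined, bounded and Lipschitz in $Y$. Since $t\rho\le\mu$, we also have
\[
 |b|\le6\mu|y|,\qquad|\omega|\le C\mu\langle Y\rangle^2 .
\]
We fix $\delta$ so small that the third assertion of Lemma~\ref{l:levi} applies both to $(b,\omega)$ and to $(b,\omega-\delta|u|^2)$, and that the functions $k_j(z,\cdot)=\Lambda_j(\cD)$ satisfy
\begin{equation}\label{e:kj}
 |k_j|\le3^n(C_2\mu)^jG,\qquad\text{with }2C_2\delta\le1/2 .
\end{equation}
Put $\chi_t(z)=\chi(\mu(z)/\delta)$. For $j\ge1$, \emph{we define $A_j$ as the amplitude with profile $\chi_tk_j$}.

\subsection{Estimating the remainder}\label{s:remainder}

\begin{proof}[Proof of Theorem~\ref{t:main}]
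By \eqref{e:young} and \eqref{e:kj}, the series $\sum\cE_{A_j}(t)$ converges in norm. Using also \eqref{e:S}, we get
\[
 \Big\|\sum_{j\ge N}\cE_{A_j}(t)\Big\|_{p\to r}\le Ct^{-\nu}(C_2\eps)^N\sup_{\rho\ge1}\rho^{4N/3}e^{-c\rho^2}\le C^{N+1}(N!)^{2/3}\eps^Nt^{-\nu}.
\]
Similarly, $e^{-c\eps^{-3/2}}\le C^N(N!)^{2/3}\eps^N$. Thus \eqref{e:main} follows from \eqref{e:main-exp}. By \eqref{e:young} and \eqref{e:S}, we may replace $A_0=1$ by $\chi_t$ when proving \eqref{e:main-exp}. By Lemma~\ref{l:levi}, the sum of the series then becomes
\[
 \mathcal F(t)f(z)=\chi_t(z)e^{-S(z)}\,\E\big[e^{-\int_0^1\omega}f(z_1+t\sY_1)\big],
\]
where $\sY$ solves \eqref{e:sde} with the drift \eqref{e:b}. We have $\|\mathcal F(t)\|_{p\to r}\le Ct^{-\nu}$.

\emph{Step 1: comparison of the processes.} We use the same Brownian motion in \eqref{e:FK} and \eqref{e:sde}, and we consider the event $\mathcal B=\{\|\beta\|_{L^2(0,1)}\le1\}$. Let $\mu(z)\le2\delta$. Then $t\su_s=\beta_s+t\int_0^sb$, and $|\int_0^sb|\le6\mu\sup|\sy|\le\frac12\|\su\|_{L^2(0,1)}$. Hence
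\[
 \tfrac12t\|\su\|_{L^2}\le\|\beta\|_{L^2}\le2t\|\su\|_{L^2}.
\]
On $\mathcal B$ this gives $t|\sy_s|\le2$, so the cutoff in \eqref{e:b} equals $1$. Consequently $Z_s=z_s+t\sY_s$, and the weight in \eqref{e:FK} equals $e^{-S-\int\omega}$. We obtain
\[
 e^{-t\cP}-\mathcal F(t)=R_1+R_2-R_3 .
\]
Here $R_1$ and $R_2$ are given by \eqref{e:FK} with the additional factors $\mathbf 1_{\mathcal B^c}$ and $(1-\chi_t)\mathbf 1_{\mathcal B}$ respectively, and $R_3$ is $\mathcal F(t)$ with the additional factor $\mathbf 1_{\mathcal B^c}$.

\emph{Step 2: bounds on $L^p$.} On $\mathcal B^c$ we have $\|\su\|_{L^2}\ge1/(2t)$, whence
\[
 \mathbf 1_{\mathcal B^c}\le e^{-\delta/(4t^2)}\exp\Big(\delta\int_0^1|\su_s|^2ds\Big).
\]
Lemma~\ref{l:levi} for $(b,\omega-\delta|u|^2)$, together with \eqref{e:young}, gives $\|R_3\|_{p\to r}\le Ce^{-c/t^2}t^{-\nu}$. The event $\mathcal B^c$ has probability at most $Ce^{-c/t^2}$, and $t^{-2}\ge\eps^{-3/2}$. On the support of $1-\chi_t$ we have $\rho^2\ge(\delta/\eps)^{3/2}$. Hence (M) and the second assertion of Lemma~\ref{l:damping} give
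\[
 \|R_1\|_{p\to p}+\|R_2\|_{p\to p}\le Ce^{-c\eps^{-3/2}},\qquad1\le p\le\infty .
\]

\emph{Step 3: the semigroup from $L^1$ to $L^\infty$.} The preceding steps apply at every time $\tau\le t$, with the same $\eps$. If $\eps_0$ is small, then $e^{-\tau\cP}=\mathcal F(\tau)+R(\tau)$ with $\|R(\tau)\|_{\infty\to\infty}\le2^{-2n-1}$. For $f\in L^1\cap L^\infty$, the number $m=\sup_{\tau\le t}\tau^{2n}\|e^{-\tau\cP}f\|_\infty$ is finite. The identity
\[
 e^{-\tau\cP}=\mathcal F(\tau/2)e^{-\tau\cP/2}+R(\tau/2)e^{-\tau\cP/2}
\]
gives $m\le C\|f\|_1+m/2$. Therefore $\|e^{-\tau\cP}\|_{1\to\infty}\le C\tau^{-2n}$ for $\tau\le t$.

\emph{Step 4: the remainder from $L^1$ to $L^\infty$.} Let $R'$ and $R''$ be the Feynman--Kac operators over the time interval $[0,1/2]$, with the additional factors
\[
 \mathbf 1_{\{\sup_{[0,1/2]}|\beta|>1/2\}}\qquad\text{and}\qquad(1-\chi_t)\mathbf 1_{\{\|\beta\|_{L^2(0,1/2)}\le1\}} .
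\]
As in Step 2, their norms on every $L^p$ are at most $Ce^{-c\eps^{-3/2}}$. On $\mathcal B^c$, either $|\beta_s|>1/2$ for some $s\le1/2$, or $|\beta_s-\beta_{1/2}|>1/2$ for some $s\in[1/2,1]$. The Markov property gives, for $f\ge0$,
\[
 0\le R_1f\le R'e^{-t\cP/2}f+e^{-t\cP/2}R'f,\qquad0\le R_2f\le R''e^{-t\cP/2}f .
\]
By Step 3, $\|R_1+R_2\|_{1\to\infty}\le Ce^{-c\eps^{-3/2}}t^{-2n}$. Interpolation with Step 2 completes the proof.
\end{proof}

\subsection{Polynomial amplitudes}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Since $\langle\nabla V\rangle\le t^{-3/2}\langle F\rangle$ for $t\le1$, condition $(H_\theta)$ gives $\eps(t)\le t+Ct^{2(1-\theta)}$. We take $\eps=Kt^{1-\theta}$ with $K\ge1$ large, and $t_0$ so small that $\eps\le\eps_0$. Let $\mu(z)\le2\delta$. On the balls of Lemma~\ref{l:damping}, for $|\gamma|=m\ge1$,
\begin{equation}\label{e:Fder}
 t^{m-1}|\partial^\gamma F|=t^{\frac{3m+1}2}|\partial^\gamma\nabla V|\le C_m\big(t^{1-\theta}\rho^{2\theta/3}\big)^{\frac{3m+1}2}\le C_m\mu^m .
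\end{equation}

\emph{Definition of the amplitudes and estimate of the remainder.} Put
\[
 b^{(m)}=\sum_{|\gamma|=m}t^{m-1}\partial^\gamma F(q_s)\frac{y^\gamma}{\gamma!},\qquad
 \cD^{(1)}=b^{(1)}\cdot\partial_u-\omega,\qquad\cD^{(m)}=b^{(m)}\cdot\partial_u\quad(m\ge2).
\]
Let $\tilde A_j$ have profile $\chi_t\tilde k_j$, where $\tilde k_0=k_0$ and
\[
 \tilde k_j=\sum_{i=1}^j\ \sum_{m_1+\dots+m_i=j}\Lambda(\cD^{(m_1)},\dots,\cD^{(m_i)}),\qquad j\ge1 .
\]
We have $|b-\sum_{m<N}b^{(m)}|\le C_N(\mu|y|)^N$. For $t|y|\le2$, this is Taylor's formula. For $t|y|\ge2$, each term separately satisfies the bound, because $\mu|y|\ge2$. Expand $k_1,\dots,k_{N-1}$ by multilinearity, and apply the second assertion of Lemma~\ref{l:levi} to the terms of total order at least $N$. This gives
\[
 \Big|\sum_{j<N}(k_j-\tilde k_j)\Big|\le C_N\mu^NG .
\]
Now \eqref{e:RN} follows from \eqref{e:main}, \eqref{e:young} and \eqref{e:S}.

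\emph{Polynomial dependence on $\zeta$.} Gaussian integration by parts gives the operator identities
\begin{align*}
 \partial_u\Gamma_s&=\Gamma_s(\partial_u-s\partial_y),\qquad u\,\Gamma_s=\Gamma_s(u-2s\partial_u+s^2\partial_y),\\
 y\,\Gamma_s&=\Gamma_s\big(y+su-s^2\partial_u+\tfrac13s^3\partial_y\big).
\end{align*}
The integral of $f$ against $\Lambda(\cD^{(m_1)},\dots,\cD^{(m_i)})$ is the integral over the simplex of
\[
 \big(\Gamma_{s_1}\cD^{(m_1)}_{s_1}\Gamma_{s_2-s_1}\cdots\cD^{(m_i)}_{s_i}\Gamma_{1-s_i}f\big)(0).
\]
The operator $\cD^{(m)}$ has total degree at most $2m$ in $(Y,\partial_Y)$. Move all the factors $\Gamma$ to the left, where they combine to $\Gamma_1$, and take $f=e^{i\zeta\cdot Y}$. We find that $\tilde A_j$ is a polynomial of degree at most $2j$ in $\zeta$. Each of its coefficients is $\chi_t$ times a finite sum of integrals over simplices. Each integrand is a universal polynomial in the times, multiplied by one coefficient of each of $\cD^{(m_1)}_{s_1},\dots,\cD^{(m_i)}_{s_i}$.

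\emph{Symbol estimates.} Fix $z$ and put $\ell=t/\mu(z)\le1$. By \eqref{e:Fder}, $|\partial^\gamma F(q_s)|\le C_\gamma\ell^{1-|\gamma|}$ for $|\gamma|\ge1$. Differentiate \eqref{e:ode} with $\beta=0$. The Fa\`a di Bruno formula and Gr\"onwall's lemma give, by induction,
\[
 |\partial_z^\gamma z_s|\le C_\gamma\ell^{1-|\gamma|},\qquad|\gamma|\ge1 .
\]
By the chain rule and \eqref{e:Fder}, the derivative $\partial_z^\gamma$ of any coefficient of $\cD^{(m)}$ is $O(\mu^m\ell^{-|\gamma|})$. Likewise, $\partial_z^\gamma\chi_t=O(\ell^{-|\gamma|})$ and, for $\gamma\ne0$, $\partial_z^\gamma S=O(\rho\,\ell^{-|\gamma|})$. Thus the derivative $\partial_z^\gamma$ of any coefficient of $\tilde A_j$ is $O(\mu^j\ell^{-|\gamma|})$, which is \eqref{e:symbol}.
\end{proof}

\section{Smoothing, localization and asymptotics of the trace}\label{s:smooth}

\subsection{Smoothing and localization}

The kernel of $\cE_{\tilde A_j}(t)$ is $t^{-2n}e^{-S(z)}\chi_t(z)\tilde k_j(z,(z'-z_1)/t)$, and $t\partial_z=(t^{3/2}\partial_x,t^{1/2}\partial_v)$. Since $t/\ell=\mu\le1$, the symbol estimates above show that $(t\partial_z)^\gamma$ applied to this kernel is bounded by
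\[
 Ct^{-2n}\mathbf 1_{\{\mu\le2\delta\}}\,e^{-S}\mu^j\rho^{|\gamma|}\,G\big((z'-z_1)/t\big).
\]
By \eqref{e:young} and \eqref{e:S}, we obtain
\begin{equation}\label{e:Esmooth}
 \big\|\rho_t^k(t\partial_z)^\gamma\cE_{\tilde A_j}(t)\big\|_{p\to r}\le C_{j,k,\gamma}\,t^{j(1-\theta)-\nu}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
We work in the original variables. Let $\|f\|_p=1$ and $t_i=2^{-i}t$, and put
\[
 f_i=\sum_{j<N}\cE_{\tilde A_j}(t_i)\,e^{-(t-t_i)\cP}f,\qquad g_i=f_{i+1}-f_i .
\]
We have $e^{-t\cP}f-f_i=\cR_N(t_i)e^{-(t-t_i)\cP}f$. For large $N$, it follows that $\cR_N(t)f=\sum_{i\ge0}g_i$ in $L^r$, with $\|g_i\|_r\le Ct_i^{N(1-\theta)-2n}$.

The function $f_i$ is supported in $\{\rho_{t_i}\le t_i^{-3/4}\}$. By \eqref{e:standing}, this subset of $M$ is closed in $\R^{2n}$. Hence $g_i$ is smooth on $\R^{2n}$, and $\rho_t\le Ct_i^{-3}$ on its support. By \eqref{e:Esmooth}, $\|\nabla^{2m}g_i\|_r\le Ct_i^{-2n-3m}$. The interpolation inequality $\|\nabla^mg\|_r^2\le C\|g\|_r\|\nabla^{2m}g\|_r$ then gives
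\[
 \|\rho_t^k\nabla^mg_i\|_r\le C\,t_i^{N(1-\theta)/2-2n-3m/2-3k}.
\]
Summing over $i$, we see that $\|\rho_t^k\nabla^m\cR_N(t)\|_{p\to r}$ is bounded by any prescribed power of $t$, provided $N$ is large enough. For arbitrary $N$, write $\cR_N=\sum_{N\le j<N'}\cE_{\tilde A_j}+\cR_{N'}$ with $N'$ large, and use \eqref{e:Esmooth}.
\end{proof}

\subsection{Asymptotics of the trace}

\begin{proof}[Proof of Corollary~\ref{c:trace}]
With $k'=k+n+1$, we have $\int_M\rho_t^{-k'}\le Ct^{-3k'/2}$. By Theorem~\ref{t:smooth} with $(p,r)=(2,\infty)$, the operator $e^{-t\cP}$ is Hilbert--Schmidt, and its kernel $K_t(z,\cdot)$ is a continuous $L^2$-valued function of $z$. By the symmetry described in Appendix~\ref{s:app}, the same holds in the other variable. The semigroup property now shows that $e^{-t\cP}$ is of trace class, that $K_t$ is continuous, and that $\tr e^{-t\cP}=\int K_t(z,z)\,dz$. Theorem~\ref{t:smooth} with $(p,r)=(1,\infty)$ and $N$ large gives
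\[
 \tr e^{-t\cP}=t^{-2n}\int e^{-S}\chi_t\sum_{j<N}\tilde k_j\Big(z,\frac{z-z_1}t\Big)dz+O(t).
\]

Put $X=(w,F(q))/t$, so that $\rho^2=1+t^2|X|^2$. On the support of $\chi_t$, we have $|\nabla F|\le6\mu$ on the ball used in the proof of Lemma~\ref{l:damping}. Thus \eqref{e:ode} gives $|q_s-q|\le2t|X|$, and then
\[
 Y:=\frac{z-z_1}t=\frac1t\Big(w+\frac{F(q)}2,-F(q)\Big)+Y',\qquad|Y'|\le18\mu|X| .
\]
In particular $|Y|\ge c|X|$, so the region $|X|\ge|\log t|$ contributes $O(t^\infty)$.

In the remaining region, for small $t$, we have $\mu=O(t^{1-\theta})$, $\chi_t=1$ and $S=O(t^2\log^2t)$. Moreover, $\tilde k_j=O(\mu^j\langle Y\rangle^{2j})\,k_0$ and
\[
 d_1(0,Y)^2=\frac{3|v|^2}t+\frac{t|\nabla V(x)|^2}4+O(t^{1-\theta}\log^2t).
\]
Up to a factor $1+O(t^{1-\theta}\log^2t)$, the integrand is therefore $(\frac{\sqrt3}{2\pi t^2})^ne^{-3|v|^2/t-t|\nabla V|^2/4}$. The integral of this function over $|X|\ge|\log t|$ is also $O(t^\infty)$. Integration in $v$ gives the stated main term. It is at least $ct^{-3n/2}$, so it absorbs the additive errors.
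\end{proof}

\section{Optimality of the growth condition}\label{s:opt}

The proofs rely on blow-up arguments. Given an operator $T$ and two affine bijections $\alpha,\alpha'$ of $\R^{2n}$ with the same linear part, put
\[
 T^\sharp\varphi=\big(T(\varphi\circ\alpha'^{-1})\big)\circ\alpha .
\]
This operation preserves the norm $\|\cdot\|_{p\to p}$ and the set $\cG_d$. By Fatou's lemma and H\"older's inequality on a ball, we have the following criterion.
\begin{enumerate}
\item[(F)] If, for some $\varphi\in C_c^\infty$, the functions $T_j^\sharp\varphi$ converge pointwise to a nonzero continuous function, then $\liminf\|T_j\|_{p\to p}>0$.
\end{enumerate}

\subsection{Polynomial potentials}

\begin{prop}\label{p:limit}
Assume \eqref{e:standing}. Let $t_j\to0$ and $x_j\in\Omega$ be such that $F_j(q)=t_j^{3/2}\nabla V(x_j+t_j^{1/2}q)$ converges in $C^1$ near $0$ to a field $F_\infty$ with $H:=\nabla F_\infty(0)\ne0$. Then $\|e^{-t\cP}-\cE_1(t)\|_{p\to p}$ does not tend to $0$.
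\end{prop}

\begin{proof}
Replace $t_j$ by $\lambda t_j$, with $\lambda$ small and fixed. The limit field becomes $\lambda^{3/2}F_\infty(\lambda^{1/2}q)$. Its trajectory from $0$ stays inside the domain of convergence for $s\le1$. Along that trajectory, the Jacobian matrix of the field is $H_s=\lambda^2H+o(\lambda^2)$.

Center the rescaled variables at $x_j$, and let $z^j_s$ be the trajectory of $F_j$ from $0$. Take $\alpha(Y)=t_jY$ and $\alpha'(Y)=z^j_1+t_jY$. Let $Z$ solve \eqref{e:ode} from $t_jY_0$, with $\beta=\sqrt2\,t_jB$. By Gr\"onwall's lemma, $(Z_s-z^j_s)/t_j$ converges, for each Brownian path, to the solution of
\[
 d\sy=-\su\,ds,\qquad d\su=H_s\sy\,ds+\sqrt2\,dB,\qquad\sY_0=Y_0 .
\]
For $\beta=0$, the limit is $\E\sY_s$. Hence, for some constant $c>0$,
\[
 \big(e^{-t_j\cP}-\cE_1(t_j)\big)^\sharp\varphi(Y_0)\longrightarrow c\,\Big(\E\varphi(\sY_1)-\int k_0(Y)\varphi(\E\sY_1+Y)\,dY\Big).
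\]
The covariance of $\su_1$ is $2I-2\lambda^2H\int_0^1s^2ds+o(\lambda^2)$, whereas that of $u$ under $k_0$ is $2I$. For small $\lambda$ and suitable $\varphi$, the limit is thus a nonzero continuous function of $Y_0$. We conclude by (F).
\end{proof}

For $V=\pm|x|^{-2}$ and $x_j=t_j^{1/2}e_1$, the field $F_j$ does not depend on $j$. The proposition therefore applies to these two potentials.

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Clearly (iii) implies (ii). Theorem~\ref{t:main} shows that (ii) implies (i), with the stated upper bound. Put $e(t)=\eps(t)-t$.

\emph{(i) implies (ii).} If (ii) fails, there are $\tau_j\to0$ and $x_j$ such that
\[
 |\nabla^2V(x_j)|\ge c\big(\tau_j^{-3}+|\nabla V(x_j)|^2\big)^{2/3}.
\]
Define $t_j$ by $\max_{|\alpha|\ge2}t_j^{1+|\alpha|/2}|\partial^\alpha V(x_j)|=1$. Then $t_j\le C\tau_j$ and $t_j^{3/2}|\nabla V(x_j)|\le C$. The polynomials $F_j$ have bounded coefficients, and a subsequence converges to a nonconstant polynomial field. After replacing $x_j$ by $x_j+t_j^{1/2}q_0$ for a suitable $q_0$, Proposition~\ref{p:limit} shows that (i) fails.

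\emph{(ii) implies (iii).} The function $e$ is semialgebraic and tends to $0$. Hence it either vanishes near $0$, or satisfies $e(t)\sim at^{\kappa_0}$ with $a,\kappa_0>0$; see \cite[Appendix A.2]{H2}. In both cases, $\eps(t)\le Ct^\kappa$ for some $\kappa\in(0,1]$ and all small $t$.

Given $x$, take $t=t_1\langle\nabla V(x)\rangle^{-2/3}$, with $t_1$ small and fixed. By Lemma~\ref{l:slow} with $\lambda=2$, we have $|\nabla F|\le Ct^\kappa$ on the unit ball around $q=t^{-1/2}x$. All norms on polynomials of bounded degree are equivalent. Thus, for $|\alpha|\ge2$,
\[
 |\partial^\alpha V(x)|\le Ct^{\kappa-1-|\alpha|/2}\le Ct^{-(1-\kappa/2)(3|\alpha|/2-1)}.
\]
This is $(H_\theta)$ with $\theta=1-\kappa/2$.

\emph{The lower bound.} Take $\eps=\eps(t)$. By \eqref{e:main} with $N=2$, it suffices to exclude a sequence $t=t_j\to0$ along which $\eps^{-1}\|\cE_{A_1}(t)\|_{p\to p}\to0$.

At a point where $|F|=\lambda\ge1$, the quotient defining $e(t)$ is at most $2^{2/3}e(t\lambda^{-2/3})$. If $e(t)\sim at^{\kappa_0}$, this is at most $C\lambda^{-2\kappa_0/3}e(t)$. So in both of the above cases we can choose $x_j$ such that $|F_j(0)|\le C$ and $|\nabla F_j(0)|\ge e(t_j)/2$. By Lemma~\ref{l:slow}, the polynomials $\nabla F_j/\eps$ are uniformly bounded on balls whose radii tend to infinity. Along a subsequence we therefore have, locally uniformly,
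\[
 F_j\to F_0,\qquad\nabla F_j/\eps\to H,\qquad t/\eps\to h,
\]
where $F_0$, $H$ and $h$ are constant, and $|H|+h\ge1/2$. At the point $z=t_jY_0$, we have $w_s\to sF_0$. By dominated convergence,
\[
 k_1/\eps\longrightarrow k^\infty:=\Lambda\Big(Hy\cdot\partial_u-\frac h2(sF_0\cdot u-n)\Big)\quad\text{in }L^1 .
\]
Now $\int k^\infty=nh/2$. If $h=0$, then $\int u\otimes u\,k^\infty=-\frac23H$. Hence $k^\infty\ne0$. With $\alpha,\alpha'$ as in Proposition~\ref{p:limit},
\[
 \eps^{-1}\cE_{A_1}(t_j)^\sharp\varphi(Y_0)\longrightarrow e^{-|F_0|^2/12}\int k^\infty(Y)\,\varphi\big((y_0-u_0,u_0)+Y\big)\,dY .
\]
Criterion (F) gives the required contradiction.
\end{proof}

\subsection{Limits of Gaussian kernels}

Let $\mathcal L_{m,d}$ be the finite-dimensional space of the operators $\sum_{i=0}^mp_i(Y)\partial_{y_n}^i$, where the $p_i$ are complex polynomials of degree at most $m(d+m)$. Let $\cH_{m,d}$ be the set of smooth functions annihilated by some nonzero element of $\mathcal L_{m,d}$. We use three properties of this set.
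\begin{itemize}
\item It contains every sum $\sum_{l=1}^mP_le^{Q_l}$ of $m$ Gaussians of degree $d$. Indeed, write $\partial_{y_n}^i(P_le^{Q_l})=P_{l,i}e^{Q_l}$, with $\deg P_{l,i}\le d+i$. The $m$ equations $\sum_ip_iP_{l,i}=0$ in $m+1$ unknowns have a nonzero solution given by minors.
\item It is closed in $C^\infty$, because the unit sphere of $\mathcal L_{m,d}$ is compact.
\item Each of its elements is analytic in $y_n$ off the zero set of a nonzero polynomial, namely the leading coefficient of its equation.
\end{itemize}

\begin{lemm}\label{l:holo}
Let $T_j$ be linear operators on $C_c^\infty(\R^{2n})$, and let each $K_j$ be a sum of $m$ elements of $\cG_d$. Assume that, for every test function $\varphi$, we have $\|(T_j-K_j)\varphi\|_p\to0$, and that $T_j\varphi$ converges pointwise to a continuous function $\Pi\varphi$. If $\Pi\varphi(Y_*)=\int\pi\varphi$ for some point $Y_*$, some smooth function $\pi$ and all $\varphi$, then $\pi\in\cH_{m,d}$.
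\end{lemm}

\begin{proof}
Otherwise $L\mapsto L\pi$ is injective on $\mathcal L_{m,d}$. There are then finitely many test functions $\varphi_l$ such that the linear map
\[
 L\longmapsto\big(\Pi({}^tL\varphi_l)(Y_0)\big)_l
\]
is injective for $Y_0=Y_*$, hence for all $Y_0$ in a ball. The same map with $K_j$ in place of $\Pi$ is never injective, by the first property above. Along a subsequence, these maps converge to the former one for almost every $Y_0$. This is impossible, since injectivity is an open condition in finite dimension.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem~\ref{t:no}, first assertion]
On the support of the $j$-th term of \eqref{e:critical}, we have $\langle\nabla V\rangle\ge c\,8^j$, and $|\partial^\alpha V|\le C_\alpha8^{j(|\alpha|-2/3)}$ for $|\alpha|\ge2$. This gives $(H_1)$.

Let $t=4^{-j}$. The harmonic potential has the trajectory $8^j(\cos(ts)e_1,\sin(ts)e_1)$, $0\le s\le1$, along which $|x_1-8^j|\le2^{-j}$. Denote it by $z^j_s=(q^j_s,w^j_s)$ in the rescaled variables; then $w^j_s\to se_1$. Put $T_j(s)=(e^{-st\cP})^\sharp$, with $\alpha(Y)=z^j_0+tY$ and $\alpha'(Y)=z^j_s+tY$.

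As long as $|x_1-8^j|<1$, the process $\sY_s=(Z_s-z^j_s)/t$ solves
\begin{equation}\label{e:crit-sde}
 d\sy=-\su\,ds,\qquad d\su=\big(t^2\sy+\Phi'(\sy_n+\phi_s)e_n\big)ds+\sqrt2\,dB .
\end{equation}
Here $\phi_s=0$ if $n\ge2$, and $\phi_s=t^{-3}\cos(ts)$ if $n=1$. For a fixed initial value and a fixed Brownian path, the solution of \eqref{e:crit-sde} is bounded uniformly in $j$. So the constraint on $x_1$ holds on $[0,1]$ for large $j$, and the Feynman--Kac weight at time $s$ tends to $e^{-s^3/12}$.

\emph{The case $n\ge2$.} Pointwise, $T_j(s)\varphi\to e^{-s^3/12}\E\varphi(\sY_s)$, where $\sY$ now solves \eqref{e:crit-sde} without the term $t^2\sy$. The limit is continuous in $\sY_0$. For $\sY_0=0$, it equals $\int g_s\varphi$, where
\begin{equation}\label{e:forward}
 \Phi'(y_n)\,\partial_{u_n}g_s=\Big(u\cdot\partial_y+\Delta_u-\frac{s^2}4\Big)g_s-\partial_sg_s .
\end{equation}
The fields $\partial_{u_i}$ and their brackets with the drift span $\R^{2n}$. Hence $g$ is smooth in $(s,Y)$ for $s>0$, by H\"ormander's theorem \cite{H1}.

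Suppose that $\Delta_{d,p}(t)\to0$, and fix $s=1/2$. Composing an element of $\cG_d$ on the right with $\partial_{u_n}$, $u\cdot\partial_y$ or $\Delta_u$ gives an element of $\cG_{d+2}$ with the same exponential factor. Apply Lemma~\ref{l:holo} to $T_j(s)\partial_{u_n}$ and, for fixed small $h$, to
\[
 T_j(s)\Big(-u\cdot\partial_y+\Delta_u-\frac{s^2}4\Big)-\frac{T_j(s+h)-T_j(s)}h .
\]
Then let $h\to0$. By \eqref{e:forward}, both $\partial_{u_n}g_s$ and $\Phi'(y_n)\partial_{u_n}g_s$ belong to $\cH_{2,d+2}$. The first function is not identically zero, since $g_s$ is integrable and nonzero. Taking the quotient, we find that $\Phi'$ is analytic on some interval. This is a contradiction.

\emph{The case $n=1$.} We have $\Phi'(\sy+\phi)=\dot\phi^{-1}\big(\frac d{ds}\Phi(\sy+\phi)+\su\,\Phi'(\sy+\phi)\big)$. On $[t^{1/2},1]$, the function $1/\dot\phi$ is monotone and $O(t^{1/2})$. Integration by parts shows that $\int_0^s\Phi'(\sy+\phi)=O(t^{1/2})$ for each path, uniformly in $s\le1$. Therefore $T_j(1)\varphi\to e^{-1/12}\Gamma_1\varphi$ pointwise.

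For a test function $\varphi$ and large $j$, It\^o's formula gives $\partial_sT_j(s)\varphi=T_j(s)\cK_j(s)\varphi$, where
\[
 \cK_j(s)=-u\partial_y+\big(t^2y+\Phi'(y+\phi_s)\big)\partial_u+\partial_u^2-\frac14|w^j_s+tu|^2+\frac t2 .
\]
Since $\dot\phi=O(1/t)$, a second differentiation gives $\|\partial_s^2T_j(s)\varphi\|_p\le C_\varphi/t$. Hence
\[
 \Big\|T_j(1)\cK_j(1)\varphi-\frac{T_j(1)-T_j(1-h)}h\varphi\Big\|_p\le C_\varphi\frac ht .
\]
Suppose that $\Delta_{d,p}(t)=o(t)$. We can then choose $h=h_j=o(t)$ such that $\sup_{\tau\le t}\Delta_{d,p}(\tau)=o(h)$. Along a subsequence, $\phi_1$ converges to some $\phi_*$ modulo the period of $\Phi$. Then $\cK_j(1)\varphi\to\cK\varphi$ uniformly, where $\cK=-u\partial_y+\Phi'(y+\phi_*)\partial_u+\partial_u^2-\frac14$.

Lemma~\ref{l:holo}, applied to $T_j(1)\cK_j(1)$, gives ${}^t\cK k_0\in\cH_{2,d}$. But ${}^t\cK k_0$ is the sum of $-\Phi'(y+\phi_*)\partial_uk_0$ and an analytic function. Again $\Phi'$ would be analytic on some interval, a contradiction.
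\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:no}, second assertion]
Let $L=t^{-3}$, and define $\alpha=\alpha'$ by
\[
 x_1=L+t^{3/2}y_1,\qquad x_n=t^{1/2}L^{-2}y_n,\qquad x_i=t^{3/2}y_i\quad(1<i<n),\qquad v=t^{1/2}u .
\]
Fix the initial value of $Y$, and consider the process of Appendix~\ref{s:app} at time $ts$, $0\le s\le1$. The coordinates with $1<i<n$ are independent free Kolmogorov processes. Put $a=u_n+i(x_1/L)^2y_n$. The other equations read $dy_1=-u_1\,ds$ and
\begin{align*}
 du_1&=2t^{3/2}x_1^{-1}(\operatorname{Im}a)^2\,ds+\sqrt2\,dB^1,\\
 da&=-itx_1^2\,a\,ds-2it^{3/2}x_1^{-1}u_1\operatorname{Im}a\,ds+\sqrt2\,dB^n .
\end{align*}
Let $(\bar y,\bar u)$ be the free process driven by $B^1$, with the same initial value as $(y_1,u_1)$. Put
\[
 \phi_s=t^{-5}s+2t^{-1/2}\int_0^s\bar y_\sigma\,d\sigma .
\]
Stop the process when $|a|+|u_1|$ reaches $t^{-1/2}$. Up to that time, $x_1=L+O(t)$ and $|y_1-\bar y|+|u_1-\bar u|=O(t^{7/2})$. Hence $tx_1^2=\dot\phi+O(t^3)$, and
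\[
 e^{i\phi_s}a_s=a_0+\sqrt2\int_0^se^{i\phi}\,dB^n+O(t^{5/2}).
\]
By Doob's inequality, the probability of stopping before time $1$ tends to $0$. In particular, the Feynman--Kac weight $\exp(\frac{nt}2-\frac{t^2}4\int_0^1|u|^2)$ tends to $1$ in probability.

Conditionally on $B^1$, the variable $N_t=\sqrt2\int_0^1e^{i\phi}dB^n$ is a centered Gaussian. The conditional means of $|N_t|^2$ and $N_t^2$ are $2$ and $2\int_0^1e^{2i\phi}ds$, and the latter tends to $0$ by integration by parts. Next, conditionally on the endpoint of $(\bar y,\bar u)$, the variable $\int_0^1\bar y$ is a nondegenerate Gaussian. So the conditional law of $e^{-i\phi_1}$ tends to the uniform law on the circle.

It follows that, at $s=1$, the variable $u_n+iy_n$ converges in law to $e^{i\vartheta}(a_*+N)$. Here $a_*$ is the initial value of $u_n+iy_n$, the angle $\vartheta$ is uniform, and $N$ is a standard Gaussian in $\R^2$. The variables $\vartheta$ and $N$ are independent of each other and of the other limit coordinates, which are free.

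Thus $(e^{-t\cP})^\sharp\varphi$ converges pointwise to a continuous function. At an initial point with $a_*=1$, the limit kernel $\pi$ is a Gaussian of degree $0$ multiplied by
\[
 I_0\Big(\sqrt{y_n^2+u_n^2}\Big),
\]
where $I_0$ is the modified Bessel function. On each line parallel to the $y_n$-axis, $\pi$ extends to a nonzero entire function with infinitely many zeros. Such a function solves no nontrivial homogeneous first-order linear equation with polynomial coefficients. Hence $\pi\notin\cH_{1,d}$. By Lemma~\ref{l:holo}, there is no sequence $t_j\to0$ with $\Delta_{d,p}(t_j)\to0$.
\end{proof}

\appendix
\section{The semigroup}\label{s:app}

Assume \eqref{e:standing}. For a continuous path $\beta$ with $\beta_0=0$, consider
\begin{equation}\label{e:ode0}
 X_s=x-\int_0^sU_\sigma\,d\sigma,\qquad U_s=v+\int_0^s\nabla V(X_\sigma)\,d\sigma+\beta_s .
\end{equation}
In the unknown $(X,U-\beta)$, this is an ordinary differential equation. Its vector field is continuous in time, and it is $C^1$ and divergence free in space. The map $(x,v)\mapsto(X_t,U_t)$ is therefore a measure-preserving diffeomorphism between open subsets of $M$. With $\beta=\sqrt2B$, we set
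\begin{equation}\label{e:FK0}
 e^{-t\cP}f(x,v)=e^{nt/2}\,\E\Big[e^{-\frac14\int_0^t|U_s|^2ds}f(X_t,U_t)\Big],
\end{equation}
where solutions which do not exist up to time $t$ contribute zero.

The Markov property and Minkowski's inequality show that \eqref{e:FK0} is a semigroup of norm at most $e^{nt/2}$ on every $L^p(M)$. A maximal solution with finite lifetime eventually leaves every compact subset of $M$. So It\^o's formula gives
\[
 e^{-t\cP}f-f=-\int_0^te^{-s\cP}\cP f\,ds,\qquad f\in C_c^\infty(M).
\]
For $p<\infty$, the semigroup is thus strongly continuous, and its generator extends $-\cP|_{C_c^\infty(M)}$.

If the closure of $-\cP|_{C_c^\infty(M)}$ is itself a generator, the two semigroups coincide. This is the case on $L^2$ for every $V\in C^\infty(\R^n)$, by \cite[Proposition 5.5]{HelN}. It is also the case on $L^p$, $1<p<\infty$, when $\Omega=\R^n$ and $\nabla^2V$ is bounded, by \cite[Theorem 1.1]{ABL}.

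Finally, if $(X_s,U_s)$ solves \eqref{e:ode0} on $[0,t]$, then $(X_{t-s},-U_{t-s})$ solves the same system with the path $\beta_t-\beta_{t-s}$. For $\beta=\sqrt2B$, this path has the same law as $\beta$. Since the flow preserves measure, the transpose of $e^{-t\cP}$ is $Je^{-t\cP}J$, where $Jf(x,v)=f(x,-v)$.

\end{document}
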